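\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gb}{\overline{\Gamma}}

\begin{document}
\title[Poincar\'e series on Drinfeld's symmetric space]{Completeness of Poincar\'e Series on Drinfeld's Symmetric Space}
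\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurihara proved that the automorphic forms for a torsion-free cocompact subgroup of $\PGL_2(\mathbb{Q}_p)$ are spanned by Poincar\'e series attached to geodesics of the Bruhat--Tits tree. We solve the corresponding problem for $\PGL_r$, over every non-archimedean local field and in every weight $N>r$. The automorphic forms are spanned by the Poincar\'e series of the functions $1/(l_1\cdots l_N)$, where $l_1,\dots,l_N$ is a stable configuration of linear forms.

The proof rests on a Mittag-Leffler theorem, which expands every bounded form in such functions, with finitely many terms for each simplex of the building. We deduce a dimension formula valid in all characteristics. We also show that on a variety $X$ uniformized by Drinfeld's space, $2K_X$ is base point free and $5K_X$ is very ample, whatever the dimension of $X$. When the residue field is $\mathbb{F}_2$, the multiples are $3$ and $7$.
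\end{abstract}
\maketitle
\tableofcontents

\section*{Notation}
\begin{tabular}{p{2.8cm}p{11cm}}
$F$ & a non-archimedean local field of any characteristic\\
$\pi,\ \kappa,\ q$ & a uniformizer of $F$, the residue field, and its size\\
$C$ & the completion of an algebraic closure of $F$\\
$E$ & a finite extension of $F$ in $C$, the field of coefficients\\
$V$ & an $F$-vector space of dimension $r\geq 2$\\
$N,\ \mu$ & a positive integer (the weight), and the slope $N/r$\\
$\Omega,\ \cB$ & Drinfeld's symmetric space and the building of $\PGL(V)$\\
$\cO_N$ & rigid analytic forms of weight $N$ on $\Omega$, defined over $E$\\
$\cO_N^b,\ \cO_N^0$ & the bounded forms, and the forms vanishing at infinity\\
$m(U)$ & the number of vectors of a configuration $m$ lying in $U$\\
$S_\mu(W),\ S^\circ_\mu(W)$ & spaces of principal parts (Definition \ref{def:S})\\
$\Theta$ & the Poincar\'e series operator
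\end{tabular}

\section{Introduction}

\noindent\textbf{Poincar\'e Series.}
The oldest way to produce an automorphic form is to sum the translates of a function. The completeness problem asks whether every automorphic form arises in this way. For an arbitrary Fuchsian group, Bers \cite{Bers} showed that every integrable holomorphic $k$-differential with $k\geq2$ is a Poincar\'e series. There are extensions to bounded domains of higher dimension \cite{Earle}. These arguments use the Petersson pairing, which is not available over a non-archimedean field.

\medskip
\noindent\textbf{Mumford Curves.}
A geodesic of the Bruhat--Tits tree with ends $a$ and $b$ determines the differential $\mathrm{dlog}\frac{z-b}{z-a}$ on the $p$-adic upper half-plane. Kurihara \cite[Proposition 2.4]{Kur94} proved that the Poincar\'e series of products of such differentials span the automorphic forms for any torsion-free cocompact discrete subgroup of $\PGL_2(\mathbb{Q}_p)$. He attaches series to the vertices and edges of the quotient graph and studies them modulo $p$. Berger-Guesneau and Papikian \cite{BGP} recently developed the construction over function fields, and proved completeness for quaternionic groups.

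\medskip
\noindent\textbf{Higher Rank.}
Drinfeld's symmetric space $\Omega$ is the complement in $\mathbb{P}^{r-1}$ of the $F$-rational hyperplanes. Its quotients by torsion-free cocompact discrete subgroups of $\PGL_r(F)$ are smooth projective varieties \cite{Mus,Kur80}. They include Mumford's fake projective plane \cite{Mum} and the components of certain unitary Shimura varieties \cite{RZ}. Geodesics are now replaced by apartments of the building, each of which carries a logarithmic form of top degree. The construction and convergence of the resulting Poincar\'e series are announced in \cite{BGP}. To our knowledge, no completeness theorem was known for $r\geq3$.

\medskip
\noindent\textbf{Main Results.}
Let $V$ be the space of $F$-rational linear forms on $\mathbb{P}^{r-1}$. A family $l_1,\dots,l_N$ of non-zero elements of $V$ is \emph{stable} if every subspace $0\neq U\neq V$ contains fewer than $\frac Nr\dim U$ of them. We then call $1/(l_1\cdots l_N)$ a \emph{stable monomial} of weight $N$.

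Let $\Gamma\subset\GL(V)$ be a subgroup whose image $\Gb$ in $\PGL(V)$ is discrete. Let $\chi:\Gamma\to E^\times$ be a character such that
\begin{equation}\label{eq:chi}
|\chi(\gamma)|=|\det\gamma|^{N/r}\ \text{ for all }\gamma\in\Gamma,\qquad \chi(c)=c^N\ \text{ for all scalars }c\in\Gamma .
\end{equation}
We write $M_N(\Gamma,\chi)$ for the space of automorphic forms of weight $N$ and character $\chi$ (Definition \ref{def:aut}). For $N=kr$ and $\chi=\det^k$ these are the invariant $k$-canonical forms on $\Omega$.

\begin{theorem}\label{thm:main}
Suppose that $\Gb$ is cocompact. If $F$ has characteristic $p>0$, suppose also that $\Gb$ has no element of order $p$. Then for every $N>r$ the space $M_N(\Gamma,\chi)$ is spanned by the Poincar\'e series
$$\Theta\Big(\frac1{l_1\cdots l_N}\Big)=\sum_{\gamma\in\Gb}\frac{\chi(\gamma)}{(\gamma l_1)\cdots(\gamma l_N)}$$
of stable monomials.
\end{theorem}

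For $N=kr$ these are exactly the series attached to $k$ apartments with no common face at infinity (Remark \ref{rem:apartments}). There is also a version for groups that are not cocompact, which is the counterpart of the theorem of Bers.

\begin{theorem}\label{thm:bers}
Let $\Gb$ be any torsion-free discrete subgroup and let $N>r$. Then $\Theta$ maps the Banach space $\cO_N^0$ of forms vanishing at infinity on the building $\cB$ onto the space of automorphic forms vanishing at infinity on $\Gb\backslash\cB$. Its kernel is the closed span of the elements $\gamma\cdot f-f$. The stable monomials span a dense subspace of $\cO_N^0$.
\end{theorem}

There are no stable monomials of weight $N\leq r$. For $0<N<r$ there are no non-zero bounded forms either (Remark \ref{rem:small}). In the canonical weight $N=r$ one would have to sum over the cosets of the stabilizer of a periodic apartment, and we do not treat those series. Nor do we treat Drinfeld modular groups, which contain elements of order $p$.

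\medskip
\noindent\textbf{Dimensions and Pluricanonical Maps.}
The proof produces a basis of Poincar\'e series, which we can count.

\begin{theorem}\label{thm:dim}
Let $\Gb$ be torsion-free and cocompact, with $v(\Gamma)$ orbits on the vertices of $\cB$. For $N>r$,
$$\dim M_N(\Gamma,\chi)=\frac{v(\Gamma)}{r}\binom{N-1}{r-1}\prod_{i=1}^{r-1}(q^i-1).$$
\end{theorem}

In characteristic zero this also follows from Hirzebruch proportionality \cite{Kur80} and the Kodaira vanishing theorem. Our proof uses neither. Each series in the basis is dominated, over one simplex, by a single term. This gives bounds for pluricanonical maps which do not depend on the dimension.

\begin{theorem}\label{thm:ample}
Let $\Gb$ be torsion-free and cocompact, and let $X=\Gb\backslash\Omega$. Put $k_0=2$ if $q\geq3$ and $k_0=3$ if $q=2$. Then $kK_X$ is base point free for $k\geq k_0$ and very ample for $k\geq 2k_0+1$.
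\end{theorem}

\noindent\textbf{Bounded Forms and Principal Parts.}
A form that is invariant under a cocompact group is bounded. We therefore describe all bounded forms, without reference to a group. At a simplex where a form attains its norm, its reduction is a rational function over the residue field with controlled poles. We regard this function as a principal part. In Section \ref{sec:residue} we show that principal parts are combinations of stable monomials over $\kappa$. In Section \ref{sec:ML} we lift each of them to a monomial over $F$ which attains its norm on the given simplex and nowhere else. Subtracting these lifts repeatedly gives a unique expansion of every bounded form (Theorem \ref{thm:ML}). The expansion of an invariant form has invariant coefficients, so it is a sum of Poincar\'e series.

For $r=2$, lifting from vertices and edges is Kurihara's method. The reduction of bounded forms was studied by Teitelbaum \cite{Tei} for $r=2$ and by Grosse-Kl\"onne \cite{GK} in general. The ring of reciprocals in Section \ref{sec:recip} is that of Pink and Schieder \cite{PS}. For integral slopes, the spanning statement for \emph{semistable} monomials in Proposition \ref{prop:HN} also follows from the work of Eur, Fink and Larson on wonderful varieties \cite{EFL}. The main new algebraic step is the passage to \emph{stable} monomials in Theorem \ref{thm:stable}. It is needed because the other monomials do not vanish at infinity. The count behind Theorem \ref{thm:dim} is a Harder--Narasimhan recursion, of the kind used for quivers in \cite{Rei}.

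\section{Drinfeld's Symmetric Space}

This section recalls the building and the norm of a rigid analytic form, and determines which monomials vanish at infinity. General references are \cite{GI} and \cite[\S1]{SS}.

\subsection{The Building}
All norms on $V$ are ultrametric and take values in $|C|$. Their homothety classes are the rational points of the building of $\PGL(V)$, and we denote this set by $\cB$. Any two norms have a common orthogonal basis, and every subspace has an orthogonal complement. The norms for which a basis $(e_h)$ is orthogonal form an apartment, with affine coordinates $\log\alpha(e_h)$.

A simplex $\sigma$ with $j$ vertices is a chain of lattices
$$\cdots\subsetneq L_0\subsetneq L_1\subsetneq\cdots\subsetneq L_j\subsetneq\cdots,\qquad L_{i-j}=\pi L_i .$$
Put $W_i=L_i/L_{i-1}$ and $r_i=\dim_\kappa W_i$. The points of $\sigma$ are the norms that take a constant value $a_i$ on each $L_i\setminus L_{i-1}$, where $a_{i-1}\leq a_i$. The interior of $\sigma$ is defined by strict inequalities. A basis of $V$ is \emph{adapted} to $\sigma$ if it consists of lifts to $L_i$ of bases of $W_i$, for $1\leq i\leq j$. It is then orthogonal for every point of $\sigma$.

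Fix a generator of $\bigwedge^rV$, so that each basis $e$ of $V$ has a determinant. For a norm $\alpha$ put
$$\det\alpha=\min_e\ \frac{\alpha(e_1)\cdots\alpha(e_r)}{|\det e|}.$$
The minimum is attained at the orthogonal bases. Thus $\log\det\alpha$ is affine on apartments. For $0\neq l\in V$, the function $\log\alpha(l)$ is convex on apartments and affine on simplices.

\subsection{Rigid Analytic Forms}
The points of $\Omega$ are the injective $F$-linear maps $z:V\to C$, up to scalars. We view $l\in V$ as the function $z\mapsto z(l)$. Each $z$ defines a norm $\alpha_z=|z(\cdot)|$. The space $\cO_N$ consists of the functions $l^{-N}g$, where $0\neq l\in V$ and $g$ is a rigid analytic function on $\Omega$ defined over $E$.

\begin{definition}
For $f\in\cO_N$ put
$$\|f\|(z)=|f(z)|\,(\det\alpha_z)^{\mu},\qquad \|f\|_\alpha=\sup_{\alpha_z=\alpha}\|f\|(z),\qquad \|f\|=\sup_{\alpha\in\cB}\|f\|_\alpha .$$
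The space $\cO_N^b$ consists of the $f$ with $\|f\|<\infty$. The space $\cO^0_N$ consists of the $f$ such that $\|f\|_\alpha\to0$ as $\alpha$ leaves every bounded subset of $\cB$.
\end{definition}

Call $f$ \emph{rational} if $f=P/Q$, where $P\in\Sym(V)\otimes E$ and $Q$ is a product of non-zero elements of $V$. The space $\Omega$ is exhausted by affinoids defined by inequalities between elements of $V$ \cite[\S1]{SS}. Hence every $f\in\cO_N$ is a limit of rational forms, uniformly over bounded subsets of $\cB$, and $\cO_N$ is complete for this convergence.

Let $|\cdot|_\alpha$ be the Gauss norm on polynomials in an $\alpha$-orthogonal basis $(e_h)$, with radii $\alpha(e_h)$. If $\alpha_z=\alpha$, then $|Q(z)|=|Q|_\alpha$ and $|P(z)|\leq|P|_\alpha$. Equality holds when the rescaled coordinates of $z$ have generic residues. Therefore
\begin{equation}\label{eq:gauss}
\|P/Q\|_\alpha=\frac{|P|_\alpha}{|Q|_\alpha}\,(\det\alpha)^\mu .
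\end{equation}

\begin{lemma}\label{lem:convex}
For $f\in\cO_N$, the function $\log\|f\|_\alpha$ is convex on each simplex. In particular, its maximum on a simplex is attained at a vertex. If the maximum is attained at an interior point, the function is constant on that simplex.
\end{lemma}

\begin{proof}
On a simplex, $\log|P|_\alpha$ is a maximum of affine functions, while $\log|Q|_\alpha$ and $\log\det\alpha$ are affine. This proves convexity for rational forms, and convexity passes to limits.
\end{proof}

The group $\GL(V)$ acts by $(\gamma f)(z)=f(z\circ\gamma)$, and
\begin{equation}\label{eq:equiv}
\|\gamma f\|_\alpha=|\det\gamma|^{-\mu}\,\|f\|_{\alpha\circ\gamma}.
\end{equation}

\begin{definition}\label{def:aut}
For $\Gamma$ and $\chi$ as in \eqref{eq:chi}, the rule $\gamma\cdot f=\chi(\gamma)\,\gamma f$ defines an isometric action of $\Gb$. Let $M_N(\Gamma,\chi)$ be the space of invariants in $\cO_N$. Let $M^0_N(\Gamma,\chi)$ be the subspace of those $f$ for which $\|f\|_\alpha$ tends to $0$ at infinity on $\Gb\backslash\cB$. The Poincar\'e series of $f\in\cO_N^0$ is
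$$\Theta(f)=\sum_{\gamma\in\Gb}\gamma\cdot f .$$
\end{definition}

Since $\Gb$ acts properly on $\cB$, the series converges uniformly over bounded sets. Its sum lies in $M^0_N(\Gamma,\chi)$, and $\|\Theta(f)\|\leq\|f\|$.

\subsection{Configurations and Monomials}
\begin{definition}
Let $W\neq0$ be a finite-dimensional vector space over any field. A \emph{configuration} $m$ in $W$ is an unordered family $w_1,\dots,w_n$ of non-zero vectors, with repetitions allowed. We use the same letter for the \emph{monomial} $1/(w_1\cdots w_n)$. The \emph{slope} of $m$ is $\nu=n/\dim W$. For a subspace $U$, let $m(U)$ be the number of indices $i$ with $w_i\in U$. We call $m$ \emph{semistable} if $m(U)\leq\nu\dim U$ for all $U$, and \emph{stable} if the inequality is strict for $0\neq U\neq W$.
\end{definition}

For a configuration $m=(l_1,\dots,l_N)$ in $V$ we have
\begin{equation}\label{eq:mono}
\|m\|_\alpha=\frac{(\det\alpha)^\mu}{\alpha(l_1)\cdots\alpha(l_N)},\qquad \|m\|(z)=\|m\|_{\alpha_z}.
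\end{equation}
So $\log\|m\|_\alpha$ is concave on apartments and affine on simplices. The next lemma is a form of the Hilbert--Mumford criterion. For $N=kr$, its first part gives the convergence criterion announced in \cite{BGP}.

\begin{lemma}\label{lem:decay}
If $m$ is stable, then $m\in\cO_N^0$. Conversely, if $\|m\|_\alpha$ has a maximum, and the set where it is attained is bounded, then $m$ is stable.
\end{lemma}

\begin{proof}
Let $m$ be stable and let $\alpha_n$ tend to infinity in $\cB$. Fix a lattice $L$. Choose a basis $e^{(n)}$ of $L$ which is orthogonal for $\alpha_n$, ordered so that $t_h^{(n)}=\log\alpha_n(e_h^{(n)})$ increases with $h$. Then $t^{(n)}_r-t^{(n)}_1\to\infty$. After passing to a subsequence, $e^{(n)}$ converges to a basis $e$. Let $U_h$ be the span of $e_1,\dots,e_h$. If $l_i\in U_h\setminus U_{h-1}$, its $h$-th coordinate in $e^{(n)}$ has a non-zero limit, so $\log\alpha_n(l_i)\geq t_h^{(n)}-O(1)$. Summation by parts gives
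$$\log\|m\|_{\alpha_n}\leq-\sum_{h=1}^{r-1}\big(\mu h-m(U_h)\big)\big(t^{(n)}_{h+1}-t^{(n)}_h\big)+O(1).$$
The right side tends to $-\infty$. This proves the first claim.

Now suppose that the maximum is attained at $\alpha$, and that $m(U)\geq\mu\dim U$ for some $0\neq U\neq V$. For $\varepsilon<1$, let $\alpha_\varepsilon$ be obtained by multiplying $\alpha$ by $\varepsilon$ on $U$ and keeping it on an orthogonal complement. Then $\|m\|_{\alpha_\varepsilon}\geq\varepsilon^{\mu\dim U-m(U)}\|m\|_\alpha\geq\|m\|_\alpha$. So the maximum is attained on an unbounded set.
\end{proof}

\begin{remark}\label{rem:apartments}
The logarithmic form of the apartment of a basis $e$ is
$$\mathrm{dlog}(e_2/e_1)\wedge\cdots\wedge\mathrm{dlog}(e_r/e_1).$$
As a form of weight $r$ it is a constant multiple of $1/(e_1\cdots e_r)$. By the Rado--Horn theorem \cite{Horn}, a configuration with $m(U)\leq k\dim U$ for all $U$ is a union of $k$ linearly independent families. So the semistable configurations of integral slope $k$ are the unions of $k$ bases. Such a union is stable exactly when no proper non-zero subspace is spanned by a subset of each of the bases. In $V$, this says that the $k$ apartments have no common face at infinity.
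\end{remark}

\section{Principal Parts over the Residue Field}\label{sec:residue}

In this section $W$ is a finite-dimensional vector space over $\kappa$. We show that spaces of rational functions defined by bounds on their poles are spanned by the monomials which satisfy the same bounds.

\subsection{The Ring of Reciprocals}\label{sec:recip}
Let $A(W)$ be the graded ring obtained from $\Sym W$ by inverting all non-zero vectors. For a subspace $U$, let $v_U$ be the valuation defined by the powers of the ideal generated by $U$, and put $\ord_U=-v_U$. Thus $\ord_U$ is the order of the pole along the zero set of $U$, and $\ord_Um=m(U)$ for a monomial $m$. For $U=0$ the valuation is trivial. Let $R_n(W)\subset A(W)$ be the span of the monomials of degree $-n$.

\begin{lemma}[compare \cite{PS}]\label{lem:R}
An element $\varphi\in A(W)$ of degree $-n$ lies in $R_n(W)$ if and only if $\ord_U\varphi\leq n$ for all $U$. If $d=\dim W$, then
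$$\sum_{n\geq0}\dim R_n(W)\,t^n=\prod_{i=0}^{d-1}(1+q^iy),\qquad y=\frac t{1-t}.$$
\end{lemma}

\begin{proof}
The condition is clearly necessary. We prove sufficiency by induction on $d$, the case $d=0$ being trivial. Write $W=W'\oplus\kappa x$. Suppose that $\varphi$ has a pole of order $a\geq1$ along some $l\in x+W'$. Write $\varphi=P/(l^aQ)$, where $Q$ is a product of vectors not proportional to $l$. Reducing $P$ and $Q$ modulo $l$ gives $\psi=P_0/Q_0\in A(W')$, of degree $a-n$. For $U'\subset W'$ and $U=U'+\kappa l$, we have $v_{U'}(Q_0)=v_U(Q)$ and $v_{U'}(P_0)\geq v_U(P)$. Hence $\ord_{U'}\psi\leq\ord_U\varphi-a\leq n-a$, and $\psi\in R_{n-a}(W')$ by induction.

Subtracting $l^{-a}\psi$ lowers the pole along $l$, and creates no pole along the other elements of $x+W'$. We may therefore assume that $\varphi\in A(W')[x]$. Then $\ord_{W'}\varphi=n+\deg_x\varphi$, so $\varphi\in A(W')$ and induction applies again. We have also shown that
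$$R_n(W)=R_n(W')\oplus\bigoplus_{l\in x+W'}\ \bigoplus_{a\geq1}l^{-a}R_{n-a}(W'),$$
where the sum is direct by uniqueness of partial fractions in $x$. This gives the Hilbert series.
\end{proof}

\begin{definition}\label{def:S}
For $W\neq0$ and a rational number $\nu\geq0$, let $S_\nu(W)$ be the space of $\varphi\in A(W)$ of degree $-\nu\dim W$ such that $\ord_U\varphi\leq\nu\dim U$ for all $U$. Let $S^\circ_\nu(W)$ be the subspace on which the inequality is strict for all $0\neq U\neq W$. Both spaces are zero unless $\nu\dim W$ is an integer.
\end{definition}

Let $\cU$ be a flag $0=U_0\subsetneq\cdots\subsetneq U_j=W$, of \emph{length} $j$. In this section we write $W_i=U_i/U_{i-1}$ and $r_i=\dim W_i$. The vectors of a configuration $m$ lying in $U_i\setminus U_{i-1}$ form its $i$-th \emph{block}. Their images in $W_i$ form a configuration $m_i$, the $i$-th \emph{graded piece}. For every subspace $U$,
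\begin{equation}\label{eq:graded}
m(U)\leq\sum_i m_i\big((U\cap U_i+U_{i-1})/U_{i-1}\big).
\end{equation}

Fix a splitting $W=\bigoplus W_i$ of each flag. Scaling $W_i$ by $T^{j-i}$ embeds $A(W)$ in the ring of Laurent series in $T$ over $\bigotimes_iA(W_i)$. In this way each $\varphi$ of degree $-n$ becomes a formal sum of multihomogeneous terms. Given integers $\mathbf n=(n_0,\dots,n_j)$ with $n_0=0$ and $n_j=n$, let $\lambda_{\cU,\mathbf n}(\varphi)$ be the term of multidegree $(n_{i-1}-n_i)_i$. The map $\lambda_{\cU,\mathbf n}$ is linear.

\begin{lemma}\label{lem:lead}
If $\ord_{U_i}\varphi<n_i$ for some $i$, then $\lambda_{\cU,\mathbf n}(\varphi)=0$. If $m$ is a monomial with $m(U_i)=n_i$ for all $i$, then $\lambda_{\cU,\mathbf n}(m)=m_1\otimes\cdots\otimes m_j$.
\end{lemma}

\begin{proof}
For $0\neq w\in W_b$ and $u\in U_{b-1}$, the expansion of $1/(w+u)$ is $\sum_{h\geq0}(-u)^h/w^{h+1}$. Each term has degree at least $v_{U_i}(1/(w+u))$ in the variables of $W_1,\dots,W_i$. Equality holds for all $i$ only when $h=0$. Each term of a polynomial $P$ has degree at least $v_{U_i}(P)$ in the same variables. Both claims follow by multiplying expansions.
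\end{proof}

We will only need one relation between monomials.

\begin{lemma}\label{lem:three}
Let $u,w$ be linearly independent members of a configuration $m$, and let $c\in\kappa^\times$. Let $m'$ be obtained from $m$ by replacing $w$ with $w+cu$, and $m''$ by replacing $u$ with $w+cu$. Then
$$m=m'+c\,m'',\qquad m''(U)\leq\max\big(m(U),m'(U)\big)\ \text{ for all }U.$$
If $u\in U$ and $w\notin U$, then $m''(U)=m(U)-1$.
\end{lemma}

\begin{proof}
The identity is $\frac1{uw}=\frac1{u(w+cu)}+\frac c{w(w+cu)}$. The other claims hold because a subspace containing two of the vectors $u$, $w$, $w+cu$ contains all three.
\end{proof}

If $u$ lies in an earlier block of $\cU$ than $w$, we call the passage from $m$ to $m'$ a \emph{move} along $\cU$. A move does not change the graded pieces.

\subsection{Semistable Monomials}
Every configuration satisfies
\begin{equation}\label{eq:super}
m(U+U')+m(U\cap U')\geq m(U)+m(U').
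\end{equation}
The usual Harder--Narasimhan formalism therefore applies. Let $P_m$ be the smallest concave function whose graph lies on or above the points $(\dim U,m(U))$. By \eqref{eq:super}, each vertex of this polygon comes from exactly one subspace, and these subspaces form a flag. By \eqref{eq:graded}, it is the only flag whose graded pieces are semistable with strictly decreasing slopes.

\begin{proposition}\label{prop:HN}
The space $S_\nu(W)$ is spanned by the semistable monomials of slope $\nu$. Moreover, multiplication gives an isomorphism
$$\bigoplus_{\cU}\ \bigoplus_{\substack{\nu_1>\cdots>\nu_j\geq0\\ \sum\nu_ir_i=n}}S_{\nu_1}(W_1)\otimes\cdots\otimes S_{\nu_j}(W_j)\ \xrightarrow{\ \sim\ }\ R_n(W).$$
\end{proposition}

\begin{proof}
Let $S'_\nu\subset S_\nu$ be the span of the semistable monomials, and consider the displayed map with $S'$ in place of $S$.

We show by induction on $P_m$ that every monomial $m$ lies in the image. Let $\cU$ be its Harder--Narasimhan flag. A semistable configuration of positive slope spans its space, so $U_i$ is spanned by vectors of $m$ for $i<j$. Hence moves along $\cU$ transform $m$ into the product of its graded pieces, which lies in the image. At each move $P_{m'}=P_m$, so $P_{m''}\leq P_m$ by Lemma \ref{lem:three}. Suppose that $P_{m''}=P_m$. A subspace giving a vertex for $m''$ then gives the same vertex for $m$ or for $m'$, so it is one of the $U_i$. Thus $m''(U_i)=m(U_i)$ for all $i$, contrary to the last claim of Lemma \ref{lem:three}. So $P_{m''}$ is strictly smaller, and $m''$ lies in the image by induction.

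Now let $\nu=n/\dim W$, and write $\varphi\in S_\nu(W)$ as the image of an element of the direct sum. Each summand has a polygon, shared by all of its monomials. Suppose that some component with $j\geq2$ is non-zero, and choose one whose polygon $P$ is maximal. Let $\cU$ be its flag, and put $n_i=P(\dim U_i)$. A monomial $m$ from any other non-zero component has $m(U_i)<n_i$ for some $i$. Otherwise $P_m\geq P$, so $P_m=P$ and $\cU$ would be the flag of $m$. By Lemma \ref{lem:lead}, the chosen component equals $\lambda_{\cU,\mathbf n}(\varphi)$. But this vanishes, since $\ord_{U_1}\varphi\leq\nu r_1<n_1$.

So only the component with $j=1$ can be non-zero, and $S_\nu=S'_\nu$. The case $\varphi=0$ proves injectivity.
\end{proof}

\subsection{Stable Monomials}
We now fix a slope $\mu>1$. All semistable configurations in this subsection have slope $\mu$. A proper subspace misses at least $\mu$ vectors of such a configuration. In particular:
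\begin{equation}\label{eq:coloop}
\text{a semistable configuration still spans after one vector is removed.}
\end{equation}

Let $m$ be semistable. Call $U$ \emph{tight} if $m(U)=\mu\dim U$. A tight subspace is spanned by the vectors of $m$ that it contains. If $U$ and $U'$ are tight, then equality holds in \eqref{eq:super}. So $U\cap U'$ and $U+U'$ are tight, and
\begin{equation}\label{eq:union}
\text{every vector of $m$ in $U+U'$ lies in $U$ or in $U'$.}
\end{equation}
The tight subspaces thus form a lattice $\cL(m)$ which embeds in a lattice of subsets, and so is distributive. Its maximal chains have a common length, the \emph{length} of $m$. They are the flags whose graded pieces are stable of slope $\mu$. Conversely, by \eqref{eq:graded}, any configuration which has such a flag is semistable.

\begin{definition}
A semistable configuration is \emph{uniserial} if $\cL(m)$ is a chain. Given a maximal chain $\cU$ in $\cL(m)$ and $b\geq2$, we say that block $b$ is \emph{split} if its vectors span a complement to $W_{b-1}$ in $U_b/U_{b-2}$.
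\end{definition}

\begin{lemma}\label{lem:uniserial}
Let $\cU$ be a maximal chain in $\cL(m)$. Then $m$ is uniserial if and only if no block is split. Any stable configurations of slope $\mu$ in the quotients of a flag are the graded pieces of some uniserial configuration.
\end{lemma}

\begin{proof}
If block $b$ is split, then together with $U_{b-2}$ it spans a tight subspace which is not in $\cU$. Conversely, in a finite distributive lattice which is not a chain, every maximal chain can be changed in one place. So if $m$ is not uniserial, there is a tight $U'\neq U_{b-1}$ strictly between $U_{b-2}$ and $U_b$, for some $b$. Then $U'\cap U_{b-1}=U_{b-2}$ and $U'+U_{b-1}=U_b$. By \eqref{eq:union}, $U'$ contains block $b$, which is therefore split.

For the last claim, place the $i$-th configuration in the summand $W_i$ of $W$. For each $i\geq2$, add a non-zero element of $W_{i-1}$ to one of its vectors. By \eqref{eq:coloop}, no block is split.
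\end{proof}

\begin{lemma}\label{lem:chains}
Let $m$ be semistable. Then $m=\sum_{\cV}m_{\cV}$, where $\cV$ runs over the maximal chains of $\cL(m)$, and $m_\cV$ is a uniserial configuration with flag $\cV$ which has the same graded pieces along $\cV$ as $m$.
\end{lemma}

\begin{proof}
We use induction on the size of $\cL(m)$. Suppose that $m$ is not uniserial, and take $\cU$, $b$ and $U'$ as in the previous proof. Choose $u$ in block $b-1$ and $w$ in block $b$. Lemma \ref{lem:three} with $c=1$ gives $m=m'+m''$.

Let $\cV$ be any maximal chain of $\cL(m)$. The vectors $u$ and $w$ lie in different blocks of $\cV$. Indeed, if both were in $V_i\setminus V_{i-1}$, then by \eqref{eq:union} the tight subspace $(U_{b-1}\cap V_i)+V_{i-1}$ would lie strictly between $V_{i-1}$ and $V_i$. If $u$ comes first, then $m'$ has the same graded pieces along $\cV$ as $m$, while some member of $\cV$ is not tight for $m''$. If $w$ comes first, the roles of $m'$ and $m''$ are exchanged. Both cases occur, so $m'$ and $m''$ are semistable of the same length as $m$.

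It now suffices to show that $\cL(m')$ and $\cL(m'')$ are contained in $\cL(m)$. The inclusions are then strict, the maximal chains of $\cL(m)$ are divided between $m'$ and $m''$, and induction applies. By symmetry we consider only $m'$.

Let $U$ be tight for $m'$. If $w+u\notin U$, then $m(U)\geq m'(U)$, so $U$ is tight for $m$. Suppose that $w+u\in U$. Then $(U\cap U_b)+U_{b-1}$ is tight for $m'$ and larger than $U_{b-1}$, so it equals $U_b$. By \eqref{eq:union}, $U$ contains block $b$ of $m'$. By \eqref{eq:coloop}, $U+U_{b-2}$ contains $U'$. It therefore contains $w$, and hence $u$. Applying \eqref{eq:union} to $m'$ again gives $u\in U$. So $w\in U$ and $m(U)=m'(U)$.
\end{proof}

We need an elementary fact about Hamming distance.

\begin{lemma}\label{lem:hamming}
Let $H$ be a set and let $\mathcal C\subset H^n$. Suppose that distinct elements of $\mathcal C$ differ in at least three coordinates, or that they differ in at least two coordinates and $|H|\geq3$. Then any two points outside $\mathcal C$ are joined by a path outside $\mathcal C$ which changes one coordinate at a time.
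\end{lemma}

\begin{proof}
Start with any path. No two consecutive points lie in $\mathcal C$, so it is enough to bypass a point $c\in\mathcal C$ with neighbours $x$ and $y$. If $x$ and $y$ differ from $c$ in the same coordinate, omit $c$. Otherwise only two coordinates are involved, and we write $c=(c_1,c_2)$, $x=(x_1,c_2)$, $y=(c_1,y_2)$. If $(x_1,y_2)\notin\mathcal C$, pass through it. If $(x_1,y_2)\in\mathcal C$, then $|H|\geq3$. Choose $x'\neq c_1,x_1$ and pass through $(x',c_2)$ and $(x',y_2)$. Each is adjacent to a point of $\mathcal C$, so neither lies in $\mathcal C$.
\end{proof}

Let $\mathrm{Fil}_j\subset S_\mu(W)$ be the span of the semistable monomials of length at most $j$.

\begin{lemma}\label{lem:moves}
Two uniserial configurations with the same flag $\cU$, of length $j$, and the same graded pieces are congruent modulo $\mathrm{Fil}_{j-1}$.
\end{lemma}

\begin{proof}
Suppose first that two such configurations $m$ and $m'$ differ by a move. By Lemma \ref{lem:three}, $m''$ is semistable, its tight subspaces belong to $\cU$, and some member of $\cU$ is not tight. So $m''\in\mathrm{Fil}_{j-1}$. It remains to join any two of our configurations by moves through uniserial configurations.

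Whether block $b$ is split depends only on the vectors of that block. So we may treat one block $b\geq2$ at a time. The vectors of the configuration in $U_{b-2}$ span $U_{b-2}$, and moves by them do not affect splitting. We may therefore work modulo $U_{b-2}$.

Put $H=W_{b-1}$, and let $w_1,\dots,w_n$ be the vectors of $m_b$, where $n=\mu r_b$. Their lifts to $U_b/U_{b-2}=H\oplus W_b$ are parametrized by $H^n$. The split lifts form the linear subspace
$$\mathcal C=\{(h(w_1),\dots,h(w_n)):h\in\mathrm{Hom}(W_b,H)\}.$$
If $h$ is injective, its word has $\mu r_b$ non-zero entries. If $h\neq0$ is not injective, stability shows that its word has more than $\mu$ non-zero entries. Hence distinct elements of $\mathcal C$ differ in at least two coordinates. They differ in at least three, unless $\mu<2$, or $\mu=2$ and $r_b=1$.

Any change of one coordinate between two points outside $\mathcal C$ can be made by moves outside $\mathcal C$. Indeed, the corresponding copy of $H$ contains at most one point of $\mathcal C$, and block $b-1$ contains a basis of $H$. So Lemma \ref{lem:hamming} applies to $H\cong\kappa^{r_{b-1}}$ with at most one point removed.

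A second application of Lemma \ref{lem:hamming}, now to $\mathcal C\subset H^n$, finishes the proof unless $|H|=2$ and $\mathcal C$ has minimum distance two. In that case $q=2$ and $r_{b-1}=1$, so $\mu$ is an integer. Hence $\mu=2$ and $r_b=1$. Then $w_1=w_2$, and the two non-split lifts differ only in the order of the two vectors.
\end{proof}

\begin{theorem}\label{thm:stable}
For $\mu>1$, the space $S_\mu^\circ(W)$ is spanned by the stable monomials of slope $\mu$. Moreover,
$$\mathrm{Fil}_j/\mathrm{Fil}_{j-1}\cong\bigoplus_{\cU\text{ of length }j}S^\circ_\mu(W_1)\otimes\cdots\otimes S^\circ_\mu(W_j).$$
\end{theorem}

\begin{proof}
Let $S^{\mathrm{st}}\subset S_\mu^\circ$ be the span of the stable monomials. Only flags with all $\mu r_i\in\mathbb Z$ play a role. For such a flag $\cU$ of length $j$, and stable configurations $m_i$ in $W_i$, let
$$[m_1,\dots,m_j]_\cU\in\mathrm{Fil}_j/\mathrm{Fil}_{j-1}$$
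be the class of a uniserial configuration with these graded pieces. It is well defined by Lemmas \ref{lem:uniserial} and \ref{lem:moves}. By Lemma \ref{lem:chains}, these classes span the quotient.

We claim that the bracket is multilinear in the monomials. That is, if $\sum_tc_t\,m_b^{(t)}=0$ in $A(W_b)$, then
\begin{equation}\label{eq:multilinear}
\sum_tc_t\,[m_1,\dots,m_b^{(t)},\dots,m_j]_\cU=0 .
\end{equation}
We argue by induction on $b$, for all flags at once. Use the construction in Lemma \ref{lem:uniserial} twice. It gives a uniserial configuration in $W_1\oplus\cdots\oplus W_{b-1}$ with pieces $m_1,\dots,m_{b-1}$, and one in $W_b\oplus\cdots\oplus W_j$ with pieces $m_b^{(t)},m_{b+1},\dots,m_j$. Let $M^{(t)}$ be their union. The construction leaves the first block unchanged. So $M^{(t)}$ is $m_b^{(t)}$ times a monomial independent of $t$, and $\sum_tc_tM^{(t)}=0$.

By distributivity, the tight subspaces of $M^{(t)}$ are the sums of a member of the first flag and a member of the second. Its maximal chains are therefore independent of $t$, and correspond to the shuffles of $(1,\dots,b-1)$ with $(b,\dots,j)$. Apply Lemma \ref{lem:chains} to each $M^{(t)}$. The identity shuffle contributes the left side of \eqref{eq:multilinear}. In every other shuffle the piece $m_b^{(t)}$ has position less than $b$, so its contribution vanishes by induction. This proves the claim.

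The brackets thus define a surjection
$$\bigoplus_\cU\ \bigotimes_iS^{\mathrm{st}}(W_i)\longrightarrow\mathrm{Fil}_j/\mathrm{Fil}_{j-1}.$$
Let $\lambda_\cU$ be the map of Lemma \ref{lem:lead} with $n_i=\mu\dim U_i$. It kills every semistable monomial for which some $U_i$ is not tight. So it kills $\mathrm{Fil}_{j-1}$ and the brackets of other flags, and it sends $[m_1,\dots,m_j]_\cU$ to $m_1\otimes\cdots\otimes m_j$. Hence the surjection is an isomorphism, with inverse $(\lambda_\cU)_\cU$.

Finally, let $\varphi\in S^\circ_\mu(W)$. By Proposition \ref{prop:HN} it lies in some $\mathrm{Fil}_j$. If $j\geq2$, then Lemma \ref{lem:lead} gives $\lambda_\cU(\varphi)=0$ for all $\cU$ of length $j$, so $\varphi\in\mathrm{Fil}_{j-1}$. It follows that $\varphi\in\mathrm{Fil}_1=S^{\mathrm{st}}(W)$.
\end{proof}

\section{Mittag-Leffler Expansions and Poincar\'e Series}\label{sec:ML}

We return to $\Omega$, and assume that $N>r$ unless stated otherwise. For a simplex $\sigma$ with quotients $W_i=L_i/L_{i-1}$, put
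$$S^\circ(\sigma)=S^\circ_\mu(W_1)\otimes\cdots\otimes S^\circ_\mu(W_j).$$
We first lift the elements of this space to $\Omega$, and then show that the lifts account for all bounded forms.

\subsection{Monomials Concentrated on a Simplex}
\begin{definition}
A monomial $m$ is \emph{concentrated} on a closed simplex $\sigma$ if $\|m\|_\alpha$ is constant on $\sigma$ and strictly smaller outside $\sigma$.
\end{definition}

By Lemma \ref{lem:decay}, such a monomial is stable and lies in $\cO_N^0$.

\begin{proposition}\label{prop:lift}
For $1\leq i\leq j$, let $m_i$ be a stable configuration of slope $\mu$ in $W_i$. The vectors of $m_i$ have lifts to $L_i$ such that the resulting monomial $m$ of weight $N$ is concentrated on $\sigma$.
\end{proposition}

\begin{proof}
Choose a basis adapted to $\sigma$. Lift the vectors of $m_i$ to the $\cO_F$-span of the basis vectors belonging to $W_i$. If $j\geq2$, then for each $i=1,\dots,j$ add an element of $L_{i-1}\setminus L_{i-2}$ to one of these lifts. On $\sigma$, formula \eqref{eq:mono} gives a constant, because $m_i$ has $\mu r_i$ vectors.

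The image $\overline m$ of $m$ in $L_j/\pi L_j$ has graded pieces $m_i$ along the flag $(L_i/L_0)_i$. By \eqref{eq:coloop} no block is split, so $\overline m$ is uniserial. The vertices adjacent to $[L_j]$ correspond to the proper non-zero subspaces $U$ of $L_j/\pi L_j$. On passing from $[L_j]$ to such a vertex, $\|m\|_\alpha$ is multiplied by
$$|\pi|^{\mu\dim U-\overline m(U)}.$$
This factor is less than $1$ unless $U$ is tight, that is, unless the vertex belongs to $\sigma$. The construction is cyclically symmetric, up to scaling vectors by powers of $\pi$. So the same conclusion holds at every vertex of $\sigma$.

Since $\log\|m\|_\alpha$ is affine on simplices, it is strictly smaller than its value on $\sigma$ at every point outside $\sigma$ of every simplex that meets $\sigma$. A segment from $\sigma$ to any $\alpha\notin\sigma$ passes through such points. Concavity along the segment completes the proof.
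\end{proof}

We call any non-zero scalar multiple of such an $m$ a \emph{lift} of $m_1\otimes\cdots\otimes m_j$.

\begin{definition}
A \emph{Mittag-Leffler system} is a family $\cM=\coprod_\sigma\cM_\sigma$, indexed by the simplices of $\cB$, with the following properties.
\begin{enumerate}
\item The set $\cM_\sigma$ consists of one lift, concentrated on $\sigma$, of each element of a basis of $S^\circ(\sigma)$ made of products of stable monomials.
\item Up to scalars, the pairs $(\sigma,m)$ with $m\in\cM_\sigma$ lie in finitely many orbits of $\GL(V)$.
\end{enumerate}
\end{definition}

Such systems exist. Theorem \ref{thm:stable} and Proposition \ref{prop:lift} provide $\cM_\sigma$ for one simplex in each of the finitely many $\GL(V)$-orbits, and we use translates for the others. A torsion-free discrete group $\Gb$ permutes the simplices freely. For such a group we can make these choices on representatives of the $\Gb$-orbits and then put $\cM_{\gamma\sigma}=\gamma\cdot\cM_\sigma$. The resulting system is permuted freely by $\Gb$.

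By (2), \eqref{eq:equiv} and Lemma \ref{lem:decay}, the ratio $\|m\|_\alpha/\|m\|$ for $m\in\cM_\sigma$ tends to $0$ uniformly as the distance from $\alpha$ to $\sigma$ grows. The building is locally finite. So if the numbers $|c_m|\,\|m\|$ are bounded, the series $\sum_{m\in\cM}c_m\,m$ converges in any order, uniformly over bounded subsets of $\cB$.

\subsection{The Reduction of a Bounded Form}
Let $\alpha_\sigma$ be the barycentre of $\sigma$, represented by the norm with $a_i=|\pi|^{(j-i)/j}$. Call $E$ \emph{large} if it contains a root of $\pi$ of order $r\cdot r!$. Then the numbers $a_i$ and $(\det\alpha_\sigma)^\mu$ lie in $|E^\times|$. By \eqref{eq:gauss} and approximation, $\|f\|_{\alpha_\sigma}\in|E|$ for all $f\in\cO_N$. In this subsection $E$ is large, and $\kappa_E$ is its residue field.

Choose $c_i\in E$ with $|c_i|=a_i$. In an adapted basis, divide the vectors belonging to $W_i$ by $c_i$. This identifies the reduction of the polynomial ring, for the Gauss norm at $\alpha_\sigma$, with $\Sym(\bigoplus W_i)\otimes\kappa_E$. For $l\in L_i\setminus L_{i-1}$, the reduction of $l/c_i$ is the class of $l$ in $W_i$. After multiplying forms by a fixed constant of absolute value $(\det\alpha_\sigma)^\mu$, we obtain an $\cO_E$-linear map
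$$\red_\sigma:\{f\in\cO_N:\|f\|_{\alpha_\sigma}\leq1\}\longrightarrow A(W_1)\otimes\cdots\otimes A(W_j)\otimes\kappa_E .$$
It is defined first on rational forms and then by approximation. Its values have total degree $-N$, and its kernel is given by $\|f\|_{\alpha_\sigma}<1$. A lift of $m_1\otimes\cdots\otimes m_j$ of norm $1$ reduces to a non-zero multiple of this product.

For $\|f\|\leq1$, let $Z(f)$ be the set of simplices $\sigma$ with $\|f\|_{\alpha_\sigma}=1$. By Lemma \ref{lem:convex}, $\sigma\in Z(f)$ as soon as $\|f\|_\alpha=1$ at one interior point of $\sigma$.

\begin{proposition}\label{prop:reduction}
Let $\|f\|\leq1$ and $\sigma\in Z(f)$. Then $\red_\sigma f$ lies in $\bigotimes_iS_\mu(W_i)\otimes\kappa_E$. If $\sigma$ is maximal in $Z(f)$, then $\red_\sigma f\in S^\circ(\sigma)\otimes\kappa_E$.
\end{proposition}

\begin{proof}
Put $\varphi=\red_\sigma f$, and let $U$ be a non-zero subspace of some $W_i$. Choose an adapted basis, part of which lifts a basis of $U$. Let $\alpha_\varepsilon$ be obtained from $\alpha_\sigma$ by multiplying the norms of these basis vectors by $\varepsilon<1$. If a polynomial $P$ has Gauss norm $1$ at $\alpha_\sigma$ and reduction $\overline P$, then $|P|_{\alpha_\varepsilon}=\varepsilon^{v_U(\overline P)}$ for $\varepsilon$ close to $1$. By \eqref{eq:gauss},
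$$\|f\|_{\alpha_\varepsilon}=\varepsilon^{\mu\dim U-\ord_U\varphi}$$
for $\varepsilon$ close to $1$, provided that $f$ is rational. The formula holds in general, because $f$ can be approximated to within $1/2$ by a rational form over all simplices containing $\sigma$.

Since $\|f\|\leq1$, we get $\ord_U\varphi\leq\mu\dim U$. Take $U=W_i$ for each $i$. As the total degree is $-\sum\mu r_i$, we see that $\varphi$ has multidegree $(-\mu r_i)_i$. A bound on $\ord_U$ is a linear condition on the $i$-th tensor factor, so the first claim follows. Suppose that $\ord_U\varphi=\mu\dim U$ for some $0\neq U\neq W_i$. Then $\|f\|_{\alpha_\varepsilon}=1$, and $\alpha_\varepsilon$ is interior to a simplex strictly containing $\sigma$. So $\sigma$ is not maximal.
\end{proof}

\begin{remark}\label{rem:small}
This proof works for every $N>0$. If $N<r$, there is no semistable configuration of slope $\mu$, and $S_\mu=0$ by Proposition \ref{prop:HN}. A non-zero bounded form attains its norm at a vertex, where its reduction is non-zero. Hence $\cO_N^b=0$ for $0<N<r$.
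\end{remark}

\subsection{The Expansion}
\begin{theorem}\label{thm:ML}
Let $N>r$ and let $\cM$ be a Mittag-Leffler system. Every $f\in\cO_N^b$ has a unique expansion
$$f=\sum_{m\in\cM}c_m\,m$$
with $c_m\in E$ and $|c_m|\,\|m\|$ bounded. It satisfies $\|f\|=\sup_m|c_m|\,\|m\|$.
\end{theorem}

\begin{proof}
We may replace $E$ by a finite extension $E'$, since an $E$-linear projection $E'\to E$ turns an expansion over $E'$ into one over $E$. So assume that $E$ is large, with uniformizer $\varpi$, and scale each $m$ to have norm $1$. For $m\in\cM_\sigma$ we then have
\begin{equation}\label{eq:triangular}
\|m\|_{\alpha_\tau}\leq|\varpi|\quad\text{unless $\tau$ is a face of $\sigma$.}
\end{equation}

Suppose that $\sup|c_m|=1$. Let $\sigma$ have the largest dimension among the simplices that carry a unit coefficient. By \eqref{eq:triangular},
\begin{equation}\label{eq:top}
\red_\sigma\Big(\sum_{m\in\cM}c_m\,m\Big)=\sum_{m\in\cM_\sigma}\overline{c_m}\,\red_\sigma m\neq0 .
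\end{equation}
So the sum has norm $1$. This proves the norm formula and uniqueness.

For existence, let $\|f\|\leq1$. If $Z(f)$ is not empty, let $d$ be the largest dimension of a simplex in it. For each $\sigma\in Z(f)$ of dimension $d$, Proposition \ref{prop:reduction} gives an $\cO_E$-linear combination $g_\sigma$ of the elements of $\cM_\sigma$ with $\red_\sigma g_\sigma=\red_\sigma f$. The sum $g=\sum g_\sigma$ converges and has norm at most $1$. By \eqref{eq:triangular}, every simplex in $Z(f-g)$ has dimension less than $d$.

After at most $r$ such steps, the remainder $f'$ has $Z(f')=\emptyset$. By Lemma \ref{lem:convex} this means that $\|f'\|\leq|\varpi|$. We repeat the process with $f'/\varpi$, and so on. The coefficients converge uniformly in $\cO_E$, and their limits give an expansion of $f$.
\end{proof}

\subsection{Completeness}
\begin{theorem}\label{thm:basis}
Let $\Gb$ be torsion-free and discrete, let $N>r$, and let $\cM$ be a Mittag-Leffler system permuted by $\Gb$. Then the series $\Theta(m)$, for $m\in\Gb\backslash\cM$, form an orthogonal basis of the Banach space $M_N^0(\Gamma,\chi)$.
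\end{theorem}

\begin{proof}
Let $f\in M^0_N(\Gamma,\chi)$. It is bounded, so it has an expansion as in Theorem \ref{thm:ML}. By uniqueness, the coefficients are constant on $\Gb$-orbits. Grouping the terms gives
$$f=\sum_{m\in\Gb\backslash\cM}c_m\,\Theta(m),\qquad\|f\|=\sup_m|c_m|\,\|m\| .$$
It remains to show that $|c_m|\,\|m\|\to0$ on $\Gb\backslash\cM$. We may assume that $E$ is large and that each $m$ has norm $1$.

Suppose that $\rho=\limsup|c_m|$ is positive. The valuation is discrete, so finitely many orbits have $|c_m|>\rho$ and infinitely many have $|c_m|=\rho$. Let $d$ be the largest dimension in which infinitely many orbits of simplices carry a coefficient of absolute value $\rho$. Subtract finitely many terms $c_m\Theta(m)$, so that all $|c_m|\leq\rho$, with strict inequality in dimensions greater than $d$. By \eqref{eq:top}, we now have $\|f\|_{\alpha_\sigma}=\rho$ for infinitely many orbits of simplices $\sigma$. This contradicts $f\in M_N^0(\Gamma,\chi)$.
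\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bers}]
Theorem \ref{thm:basis} for the trivial group shows that $\cM$ is an orthogonal basis of $\cO^0_N$. In particular, the stable monomials span a dense subspace. In the bases for the trivial group and for $\Gb$, the map $\Theta$ sums the coefficients over each orbit. So it is surjective, and its kernel is the closed span of the elements $\gamma\cdot m-m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\Gb$ is cocompact, $M^0_N(\Gamma,\chi)=M_N(\Gamma,\chi)$. If $\Gb$ is torsion-free, then $\Gb\backslash\cM$ is finite and Theorem \ref{thm:basis} applies.

In general, $\Gb$ is a finitely generated linear group. By Selberg's lemma \cite[Chapter 4]{Weh}, it has a normal subgroup of finite index which is torsion-free in characteristic $0$, and has only $p$-power torsion in characteristic $p$. Under our hypothesis this subgroup is torsion-free in both cases. In characteristic $p$, replace it by the preimage of a Sylow $p$-subgroup of the quotient, which is again torsion-free.

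We obtain a torsion-free subgroup $\Gb'$ whose index is invertible in $F$. The trace from $\Gb'$-invariants to $\Gb$-invariants is therefore surjective. It sends the Poincar\'e series of $m$ for $\Gb'$ to the one for $\Gb$.
\end{proof}

\section{Applications and Examples}

In this section $\Gb$ is torsion-free and cocompact.

\subsection{The Dimension Formula}
\begin{proof}[Proof of Theorem \ref{thm:dim}]
Put $s(d)=\dim S^\circ_\mu(\kappa^d)$. The simplices with $j$ vertices that contain a given vertex correspond to the flags of length $j$ in $\kappa^r$. By Theorem \ref{thm:basis},
\begin{equation}\label{eq:count}
\dim M_N(\Gamma,\chi)=v(\Gamma)\sum_{\cU}\frac{s(r_1)\cdots s(r_j)}{j},
\end{equation}
where $\cU$ runs over all flags in $\kappa^r$.

Put $(q)_d=\prod_{i=1}^d(1-q^i)$. There are $(q)_d/\prod_i(q)_{r_i}$ flags in $\kappa^d$ with quotients of dimensions $r_1,\dots,r_j$. In $\mathbb Q[[t,x]]$ define
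$$\Phi(x)=\sum_{d,n\geq0}\dim R_n(\kappa^d)\frac{t^nx^d}{(q)_d},\qquad
\Phi_\nu=1+\sum_{d\geq1}\dim S_\nu(\kappa^d)\frac{t^{\nu d}x^d}{(q)_d},\qquad
\Psi=\sum_{d\geq1}s(d)\frac{t^{\mu d}x^d}{(q)_d}.$$
Proposition \ref{prop:HN} says that $\Phi=\prod_{\nu\geq0}\Phi_\nu$, and Theorem \ref{thm:stable} says that $\Phi_\mu=(1-\Psi)^{-1}$. The monomial $t^Nx^r$ can occur in $\log\Phi_\nu$ only for $\nu=\mu$, and $\log\Phi_\mu=\sum_j\Psi^j/j$. So the sum in \eqref{eq:count} is $(q)_r$ times the coefficient of $t^Nx^r$ in $\log\Phi$.

Lemma \ref{lem:R} gives $(1-x)\Phi(x)=(1+yx)\Phi(qx)$. Taking logarithms, we find
$$\log\Phi=\sum_{d\geq1}\frac{1-(-y)^d}{d\,(1-q^d)}\,x^d .$$
The coefficient of $t^N$ in $y^r$ is $\binom{N-1}{r-1}$. So the sum in \eqref{eq:count} equals $\frac1r\binom{N-1}{r-1}(-1)^{r-1}(q)_{r-1}$, as required.
\end{proof}

\begin{example}
Mumford's fake projective plane \cite{Mum} has $F=\mathbb Q_2$, $r=3$ and $v(\Gamma)=1$. Its bicanonical forms have $N=6$ and $\mu=2$. Here $s(1)=1$. We have $s(2)=0$, because $\mathbb F_2^2$ does not contain four distinct lines. A stable configuration in $\mathbb F_2^3$ consists of six of the seven non-zero vectors. Its monomial is $w/D$, where $w$ is the omitted vector and $D$ is the product of all seven. Hence $s(3)=3$. There are $21/3=7$ orbits of triangles. Theorem \ref{thm:basis} thus gives a basis consisting of three series attached to the vertex and seven attached to the triangles. This agrees with the known plurigenus $P_2=10$.
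\end{example}

\subsection{Pluricanonical Maps}
In weight $kr$ we take $\chi=\det^k$, so that $M_{kr}(\Gamma,\chi)=H^0(X,kK_X)\otimes E$. These actions of $\Gb$ are compatible with products of forms.

\begin{lemma}\label{lem:exist}
For $k\geq k_0$ and every simplex $\sigma$, there is a monomial of weight $kr$ concentrated on $\sigma$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:lift}, we need a stable configuration of slope $k$ in each $\kappa^d$. Adding a basis preserves stability, and the case $d=1$ is trivial. So let $k=k_0$ and $d\geq2$, and let $w_1,\dots,w_d$ be a basis. We use the criterion of Remark \ref{rem:apartments}.

If $q\geq3$, choose $c\in\kappa$ with $c\neq0,(-1)^d$, and add the basis $w_1+w_2,\dots,w_{d-1}+w_d,\ w_d+cw_1$. A proper non-zero coordinate subspace contains fewer of these vectors than its dimension.

If $q=2$, add the two bases $(w_i+w_{i-1})_i$ and $(w_i+w_{i+1})_i$, where $w_0=w_{d+1}=0$. A coordinate subspace spanned by part of the first corresponds to an initial segment of the indices, and one spanned by part of the second to a final segment. No proper non-empty set of indices is both.
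\end{proof}

Fix a simplex $\sigma$, and let $Y\subset\Omega$ be the set of $z$ such that $\alpha_z$ is interior to $\sigma$. Choose an adapted basis $e_1,\dots,e_r$, listing first the vectors belonging to $W_1$, then those belonging to $W_2$, and so on. Put $e_{h-r}=\pi e_h$, and
$$t_h=e_{h-1}/e_h\quad(1\leq h\leq r),\qquad \delta(z,z')=\max_h|t_h(z)-t_h(z')| .$$
On $Y$ we have $|t_h|\leq1$, $|1+t_h|=1$ and $t_1\cdots t_r=\pi$. The functions $t_2,\dots,t_r$ are coordinates on $\Omega$.

Let $\mathcal R$ be the ring of functions on $Y$ obtained from $\cO_E[t_1,\dots,t_r]$ by inverting the elements of constant absolute value $1$. Every element of $\mathcal R$ is bounded by $1$ and is $1$-Lipschitz for $\delta$.

\begin{lemma}\label{lem:ratio}
Let $g$ be a constant multiple of a quotient of two monomials of the same weight. If $|g|\leq1$ on $Y$, then $g\in\mathcal R$.
\end{lemma}

\begin{proof}
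Let $x_i$ be the function $t_h$ for the first basis vector $e_h$ belonging to $W_i$. Then $|x_i|=a_{i-1}/a_i$, and the other $t_h$ are units of $\mathcal R$. If $e_h$ is the last basis vector belonging to $W_i$, then $e_{h-r+1},\dots,e_h$ is a basis of $L_i$. So for $l\in L_i\setminus L_{i-1}$, the quotient $l/e_h$ is a unit of $\mathcal R$.

It follows that $g=c\,u\prod x_i^{b_i}$, with $c\in E$, $u\in\mathcal R^\times$ and $b_i\in\mathbb Z$. Since $\prod x_i$ is $\pi$ times a unit, we can arrange that $\min b_i=0$, say $b_{i_0}=0$. Letting $|x_i|$ tend to $1$ for all $i\neq i_0$ shows that $|c|\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ample}]
Let $n$ be any monomial concentrated on $\sigma$. For $\gamma\neq1$, the simplex $\gamma\sigma$ contains no interior point of $\sigma$. So by \eqref{eq:mono}, the term $n$ strictly dominates the others in $\Theta(n)$ at each point of $Y$, and
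\begin{equation}\label{eq:peak}
\|\Theta(n)\|(z)=\|n\|\qquad(z\in Y).
\end{equation}
Every point of $\Omega$ lies in $Y$ for some $\sigma$. With Lemma \ref{lem:exist}, this shows that $kK_X$ is base point free for $k\geq k_0$.

Next let $z$ and $z'$ lie over the interiors of simplices $\sigma$ and $\sigma'$ in different $\Gb$-orbits, with $\dim\sigma\leq\dim\sigma'$. Let $n$ and $n'$ be monomials of weight $kr$ concentrated on $\sigma$ and $\sigma'$. No translate of $\sigma$ contains $\alpha_{z'}$, so $\|\Theta(n)\|(z')<\|n\|$. Also $\|\Theta(n')\|(z)\leq\|n'\|$. By \eqref{eq:peak},
$$|\Theta(n)(z)\,\Theta(n')(z')|>|\Theta(n)(z')\,\Theta(n')(z)| .$$
Hence $z$ and $z'$ have different images under the $k$-canonical map.

Now let $k\geq2k_0+1$. Since $X$ is projective, it remains to show that the $k$-canonical map is injective and immersive on each $Y$. Let $m$ be a monomial of weight $k_0r$ concentrated on $\sigma$. Put $s_0=1/(e_1\cdots e_r)$ and $s_h=s_0/(1+t_h)$ for $1\leq h\leq r$. Thus $s_h$ is the monomial of the basis in which $e_h$ is replaced by $e_h+e_{h-1}$. By the definition of $\det\alpha$, each of $s_0,\dots,s_r$ has norm $|\det e|^{-1}$, and attains it at every point of $\sigma$. With $a=k-2k_0-1$, put
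$$f_h=\Theta(m^2s_0^as_h)\qquad(0\leq h\leq r).$$
These are $k$-canonical forms, and on $Y$ we have
$$\frac{f_h}{m^2s_0^as_h}=1+\epsilon_h,\qquad
\epsilon_h=\sum_{\gamma\neq1}\Big(\frac{\gamma\cdot m}{m}\Big)^2\,\frac{\gamma\cdot(s_0^as_h)}{s_0^as_h}.$$
By Lemma \ref{lem:ratio}, both quotients in each term lie in $\mathcal R$.

Fix $z,z'\in Y$. Let $\theta$ be the largest absolute value of the functions $(\gamma\cdot m)/m$, for $\gamma\neq1$, at $z$ and $z'$. These values are less than $1$ and tend to $0$, so $\theta<1$. Because the first quotient is squared,
$$|\epsilon_h(z)|,\ |\epsilon_h(z')|\leq\theta,\qquad|\epsilon_h(z)-\epsilon_h(z')|\leq\theta\,\delta(z,z').$$
For $1\leq h\leq r$ it follows that
$$\frac{f_0}{f_h}=(1+t_h)\frac{1+\epsilon_0}{1+\epsilon_h}=1+t_h+\eta_h,\qquad|\eta_h(z)-\eta_h(z')|\leq\theta\,\delta(z,z').$$
By the ultrametric inequality, the map $(f_0/f_1,\dots,f_0/f_r)$ is an isometry from $(Y,\delta)$ into $C^r$ with the maximum norm. So it is injective, and so is its differential at every point.
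\end{proof}

\begin{thebibliography}{Mum79}

\bibitem[BGP26]{BGP}
M.~Berger-Guesneau and M.~Papikian.
\newblock Non-Archimedean Poincar\'e series and geodesics on the Bruhat--Tits tree.
\newblock arXiv:2609.23964, 2026.

\bibitem[Ber65]{Bers}
L.~Bers.
\newblock Automorphic forms and Poincar\'e series for infinitely generated Fuchsian groups.
\newblock {\em Amer. J. Math.}, 87:196--214, 1965.

\bibitem[Ear69]{Earle}
C.~J. Earle.
\newblock Some remarks on Poincar\'e series.
\newblock {\em Compositio Math.}, 21:167--176, 1969.

\bibitem[EFL25]{EFL}
C.~Eur, A.~Fink, and M.~Larson.
\newblock Vanishing theorems for combinatorial geometries.
\newblock arXiv:2510.05207, 2025.

\bibitem[GI63]{GI}
O.~Goldman and N.~Iwahori.
\newblock The space of $\mathfrak p$-adic norms.
\newblock {\em Acta Math.}, 109:137--177, 1963.

\bibitem[GK05]{GK}
E.~Grosse-Kl\"onne.
\newblock Integral structures in the $p$-adic holomorphic discrete series.
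\newblock {\em Represent. Theory}, 9:354--384, 2005.

\bibitem[Hor55]{Horn}
A.~Horn.
\newblock A characterization of unions of linearly independent sets.
\newblock {\em J. London Math. Soc.}, 30:494--496, 1955.

\bibitem[Kur80]{Kur80}
A.~Kurihara.
\newblock Construction of $p$-adic unit balls and the Hirzebruch proportionality.
\newblock {\em Amer. J. Math.}, 102:565--648, 1980.

\bibitem[Kur94]{Kur94}
A.~Kurihara.
\newblock On $p$-adic Poincar\'e series and Shimura curves.
\newblock {\em Internat. J. Math.}, 5:747--763, 1994.

\bibitem[Mum79]{Mum}
D.~Mumford.
\newblock An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$.
\newblock {\em Amer. J. Math.}, 101:233--244, 1979.

\bibitem[Mus78]{Mus}
G.~A. Mustafin.
\newblock Nonarchimedean uniformization.
\newblock {\em Math. USSR-Sb.}, 34:187--214, 1978.

\bibitem[PS14]{PS}
R.~Pink and S.~Schieder.
\newblock Compactification of a Drinfeld period domain over a finite field.
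\newblock {\em J. Algebraic Geom.}, 23:201--243, 2014.

\bibitem[RZ96]{RZ}
M.~Rapoport and Th.~Zink.
\newblock {\em Period spaces for $p$-divisible groups}, volume 141 of {\em Annals of Mathematics Studies}.
\newblock Princeton University Press, 1996.

\bibitem[Rei03]{Rei}
M.~Reineke.
\newblock The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli.
\newblock {\em Invent. Math.}, 152:349--368, 2003.

\bibitem[SS91]{SS}
P.~Schneider and U.~Stuhler.
\newblock The cohomology of $p$-adic symmetric spaces.
\newblock {\em Invent. Math.}, 105:47--122, 1991.

\bibitem[Tei93]{Tei}
J.~Teitelbaum.
\newblock Modular representations of $\mathrm{PGL}_2$ and automorphic forms for Shimura curves.
\newblock {\em Invent. Math.}, 113:561--580, 1993.

\bibitem[Weh73]{Weh}
B.~A.~F. Wehrfritz.
\newblock {\em Infinite linear groups}.
\newblock Springer-Verlag, 1973.

\end{thebibliography}
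\end{document}
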